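\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Fractal dimension of minimizers for interaction energies with rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimension of minimizers for a class of nonconvex interaction energies on $\R^d$. The interaction potential has a repulsive singularity of order $|x|^{-s}$, $-2<s<d$, and is perturbed by an arbitrarily small even Gaussian field of regularity $h$, such as the even part of a fractional Brownian field. Almost surely, for every $C^2$ external potential, every compactly supported local minimizer has exact dimension $2(s+h)$, provided this number lies in $(0,\min\{d,s+2\}]$. For $s\ge d-2$ this gives a sharp transition: all minimizers are singular if $s+h<d/2$, and all have square integrable densities if $s+h>d/2$. For $s<0$ the same formula gives the Hausdorff and box dimensions of the support. The proof uses neither convexity nor a maximum principle. The first variation bounds the dimension from below and the second variation bounds it from above, through estimates for random Toeplitz matrices which hold uniformly over all possible supports.
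\end{abstract}

\section{Introduction}

Consider the energy
\begin{equation}\label{E}
E_{W,U}[\rho]=\frac12\int_{\R^d}\int_{\R^d}W(x-y)\rd\rho(y)\rd\rho(x)+\int_{\R^d}U(x)\rd\rho(x)
\end{equation}
of a probability measure $\rho$ on $\R^d$, $d\ge1$, where $W$ is an even interaction potential and $U$ is an external potential, possibly zero.

The existence theory for \eqref{E} requires almost no regularity. Suppose $W$ is locally integrable, lower-semicontinuous and bounded from below. Then compactly supported minimizers exist if $U=0$ and $W\to\infty$ at infinity, or if $U$ is continuous and $U\to\infty$ at infinity; see \cite{CCP,SST} and \cite[Theorems 1.1 and 1.4]{Shu}. Shu \cite{Shu} also gives an almost necessary and sufficient condition for existence when $W$ belongs to a class of subharmonic potentials, for which the energy is strictly convex.

Much less is known about what the minimizers look like, especially without convexity. The most basic quantity is their dimension. It has been asked since \cite{BCLR} how the dimension depends on $W$ and whether it can be fractional; see also \cite{CFP,CS}. We compute it for potentials with a rough random part. The answer is an explicit number, in general not an integer, and it is the same for all minimizers and all $C^2$ external potentials.

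\subsection{Known results on the dimension of minimizers}

We call $\rho$ a \emph{local minimizer} if it is a compactly supported probability measure of finite energy, and $E_{W,U}[\rho]\le E_{W,U}[\tilde\rho]$ for all probability measures $\tilde\rho$ sufficiently close to $\rho$ in the $\infty$-Wasserstein distance $d_\infty$. This includes every compactly supported global minimizer.

Suppose $W$ behaves like $|x|^{-s}/s$ at the origin, with the convention that this means $-\log|x|$ when $s=0$, and is regular elsewhere. For $-2<s<d-2$, Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} proved that local minimizers have dimension at least $s+2$. Their numerical examples all appear to have integer dimension. For $s<-2$ the dimension is zero \cite{BCLR,CFP}. For $s\ge d-2$, local minimizers have bounded densities \cite{CDM}. For anisotropic kernels with positive Fourier transform, explicit minimizers are found in \cite{FMMRSV}, and $L^2$ regularity is proved at the Coulomb exponent in \cite{BGX}.

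The closest work to ours is that of Carrillo and Shu \cite{CS}, who proposed that fractal minimizers arise when convexity fails at arbitrarily small scales. They constructed potentials for which the support of a local minimizer has no isolated points and its superlevel sets have no interior points. These properties do not determine the dimension, nor do they show that the minimizer is singular.

\subsection{Rough potentials and the main results}

We take
\begin{equation}\label{W}
W=W_0+\epsilon X,\qquad \epsilon>0\,.
\end{equation}
The deterministic part $W_0$ satisfies the following assumption for some $-2<s<d$.

\medskip\noindent
{\bf (W$_s$)}: $W_0$ is even, locally integrable and smooth on $\R^d\setminus\{0\}$, and $W_0(0)=\lim_{x\to0}W_0(x)\in\R\cup\{\infty\}$. For every $R>0$,
\begin{equation}\label{avg}
\frac1{|B(x;t)|}\int_{B(x;t)}|W_0(y)|\rd y\le C_R\big(1+|W_0(x)|\big),\qquad |x|<R,\ 0<t<1\,.
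\end{equation}
If $\chi\in C_c^\infty(\R^d)$ is even and equals $1$ near the origin, then
\begin{equation}\label{symbol}
\widehat{\chi W_0}(\xi)\asymp|\xi|^{s-d}\qquad\text{for large }|\xi|\,.
\end{equation}

Condition \eqref{avg} is a technical one, taken from \cite{CS,Shu}. The assumption does not depend on $\chi$, and it is preserved by dilations and by adding a smooth even function. It holds for the Riesz potentials $|x|^{-s}/s$, for their smooth anisotropic versions with positive profile and positive Fourier transform, and for the power-law potentials $|x|^a/a+|x|^{-s}/s$ with $a>-s$.

The rough part is the random Fourier series
\begin{equation}\label{X}
X(x)=\sum_{k\in\Z^d\setminus\{0\}}\sigma_kg_k\cos(2\pi k\cdot x),\qquad \sigma_k\asymp|k|^{-h-d/2}\ \text{ for large }|k|\,,
\end{equation}
where $h>0$ and the $g_k$ are independent standard Gaussian variables. Almost surely $X\in C^{h'}$ for every $h'<h$.

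\begin{theorem}\label{thm_main}
Let $X$ be given by \eqref{X}. Almost surely, the following holds simultaneously for all $-2<s<d$, all $W_0$ satisfying {\bf (W$_s$)}, all $\epsilon>0$, all $U\in C^2(\R^d)$, and all local minimizers $\rho$ of $E_{W,U}$ with $W$ as in \eqref{W}. Put
\begin{equation}
D=2(s+h)\,.
\end{equation}
\begin{itemize}
\item[(i)] If $0<D\le\min\{d,s+2\}$, then there is $A=A(d,s,h)$ such that for $\rho$-a.e.\ $x$,
\begin{equation}\label{main}
r^D|\log r|^{-A}\le\rho(B(x;r))\le r^D|\log r|^{A}
\end{equation}
for all sufficiently small $r$. If moreover $s<0$, then $\supp\rho$ has Hausdorff and box dimension $D$.
\item[(ii)] If $D\le0$, then $\supp\rho$ has box dimension zero.
\item[(iii)] If $s\ge d-2$ and $D>d$, then $\rho$ has a density in $L^2(\R^d)$.
\item[(iv)] If $s<d-2$ and $D>s+2$, then for $\rho$-a.e.\ $x$,
\begin{equation}\label{main2}
s+2\le\liminf_{r\to0}\frac{\log\rho(B(x;r))}{\log r}\le D\,.
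\end{equation}
\end{itemize}
\end{theorem}

In case (i), $\rho$ is concentrated on a set of Hausdorff and packing dimension $D$, and it vanishes on every set of smaller Hausdorff dimension \cite[Chapter 10]{Fal}. In all cases $\rho$ is singular when $s+h<d/2$. This is the range in which the size $|k|^{-h-d/2}$ of the Fourier coefficients of $X$ exceeds $|k|^{s-d}$ by a power of $|k|$. Thus the theorem confirms the mechanism proposed in \cite{CS} for these potentials. For $s\ge d-2$, which includes the Riesz potentials treated in \cite{Shu}, cases (i)--(iii) cover all values of $h$.

The periodicity of $X$ is only a convenience.

\begin{corollary}\label{cor_fbm}
Let $0<h<1$ and let $B_h$ be the fractional Brownian field on $\R^d$, that is, the continuous centered Gaussian field with $B_h(0)=0$ and $\mathbb E|B_h(x)-B_h(y)|^2=|x-y|^{2h}$. Then Theorem \ref{thm_main} holds with $X(x)=B_h(x)+B_h(-x)$.
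\end{corollary}

For example, take this $X$ and $U=0$. In the plane, the minimizer for $W_0=-\log|x|+|x|^2/2$ is uniform on a disk. For every $\epsilon>0$, minimizers for $W_0+\epsilon X$ exist, and all of them have dimension $2h$. In $\R^3$, with $W_0=|x|^{-1}+|x|^2/2$, they have dimension $2+2h$ if $h\le1/2$, and they have $L^2$ densities if $h>1/2$.

\begin{remark}
Exact fractal dimensions are known in the one-dimensional convex envelope problem which arises from the Burgers equation with random data \cite{Sin,SAF,Mol}. There the randomness acts as a given external field and the problem is convex. Here the random field felt by the particles is $X*\rho$. Its regularity depends on the unknown dimension of $\rho$, and $\rho$ in turn depends on $X$ through a nonconvex problem. This feedback produces the factor $2$ in the formula for $D$.
\end{remark}

\begin{remark}
The theorem has three limitations. For $s\ge0$ it gives the dimension of the measure $\rho$, and we do not prove that its closed support has the same dimension. In case (iv) it gives only bounds. Finally, $X$ is even but not radial when $d\ge2$, although in Corollary \ref{cor_fbm} its law is rotation invariant. We make no claim about radial random perturbations in these dimensions.
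\end{remark}

\subsection{Sketch of proof}

The value of $D$ can be guessed as follows. Suppose $\rho$ is spread evenly over $N$ cubes of side $r$. The repulsion inside the cubes costs about $r^{-s}/N$. The oscillations of $X$ at scale $r$ couple the cubes through an $N\times N$ matrix with entries of size $r^h$. If this matrix behaves like one with independent entries, its eigenvalues are of size $r^h\sqrt N$, and the available gain in energy is $r^h/\sqrt N$. The two effects balance when $N=r^{-2(s+h)}$.

The difficulty is that the entries are not independent, since they depend only on differences of positions, and that the cubes are chosen after $X$ is known. We therefore prove estimates which hold for all configurations at once. The basic one is Lemma \ref{lem_chain}. Its proof follows the chaining argument of Rudelson and Vershynin \cite{RV} for the restricted isometry property, which rests on Maurey's empirical method \cite{Pis}.

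For the lower bound on the dimension we compare $\rho$ with a mollification of itself, as in \cite{BCLR}; a related local smearing is the microscopic diffusion used in \cite{Shu}. Lemma \ref{lem_chain} allows us to absorb the contribution of $X$.

For the upper bound we use the classical fact that the quadratic form of $W$ is nonnegative on mass-preserving perturbations inside the support of a minimizer; see for example \cite{CFP,BGMPV}. Bounding the number of occupied sites by a stability condition is also a familiar idea in the physics of glasses \cite{MW}. The main new step is Proposition \ref{prop_neg}. It shows that on \emph{every} large family of $N$ multipoles of size $\ell$, the negative eigenvalues of the form of $X$ add up to at least $N^{3/2}\ell^h$ in absolute value, up to logarithms. The repulsion can compensate for this only through its trace, which is linear in $N$.

\subsection{Organization of the paper}

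Section \ref{sec_random} contains the uniform estimate for $X$. Sections \ref{sec_first} and \ref{sec_second} treat the first and second variations. Theorem \ref{thm_main} and Corollary \ref{cor_fbm} are proved in Section \ref{sec_main}.

We write $\hat\mu(\xi)=\int e^{-2\pi ix\cdot\xi}\rd\mu(x)$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\lambda(r)=\log(e/r)$ for $0<r\le1$, and
\begin{equation}
\cB_F(\mu,\nu)=\iint F(x-y)\rd\mu(x)\rd\nu(y),\qquad
\|\mu\|_{(s)}^2=\int_{\R^d}\langle\xi\rangle^{s-d}|\hat\mu(\xi)|^2\rd\xi\,.
\end{equation}
We fix a smooth radial probability density $\phi$ supported in the unit ball, and put $\phi_r=r^{-d}\phi(\cdot/r)$. For a dyadic number $r$, an \emph{$r$-cube} is a set $z+[0,r)^d$ with $z\in r\Z^d$. Implied constants may depend on the potentials, on the realization of $X$ and on $\rho$, but never on a scale. In estimates of variances and probabilities they are deterministic. The exponents $A,A_0,A_1,\dots$ depend only on $d,s,h$.

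\section{A uniform bound for the random energy}\label{sec_random}

\begin{lemma}\label{lem_chain}
Let $n\ge2$ and $G=(\Z/n\Z)^d$. Let $(Y_z)_{z\in G}$ be real random variables such that
\begin{equation}\label{subg}
\mathbb P\Big(\Big|\sum_zq_zY_z\Big|>t\|q\|_2\Big)\le2e^{-t^2/2},\qquad q\in\R^G,\ t>0\,.
\end{equation}
Then, with probability at least $1-n^{-2}$,
\begin{equation}\label{chain}
\Big|\sum_{x,y\in G}a_xa_yY_{x-y}\Big|\le C(\log n)^2\|a\|_1\|a\|_2\qquad\text{for all }a\in\R^G\,,
\end{equation}
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
We may normalize $\|a\|_1=1$, so that $n^{-d/2}\le\|a\|_2\le1$. It is therefore enough to bound the left side of \eqref{chain} by $C\tau(\log n)^2$ on
\[
S_\tau=\{a:\|a\|_1\le1,\ \|a\|_2\le\tau\}
\]
for each of the $O(\log n)$ dyadic numbers $\tau\in[n^{-d/2},1]$.

Put $\hat a(k)=\sum_xa_xe^{-2\pi ik\cdot x/n}$ and $q[a]_z=\sum_{x-y=z}a_xa_y$. The sum in \eqref{chain} is $q[a]\cdot Y$. Since $\widehat{q[a]}=|\hat a|^2$, Parseval's identity gives
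\begin{equation}\label{lip}
\|q[a]-q[b]\|_2\le2\tau\|\hat a-\hat b\|_\infty,\qquad a,b\in S_\tau\,.
\end{equation}

{\bf STEP 1}: nets. Each $a\in S_\tau$ is the mean of a random vector with values in $\{0\}\cup\{\pm\delta_x:x\in G\}$. Let $b$ be the average of $m$ independent copies. By Hoeffding's inequality,
\[
\mathbb P(\|\hat b-\hat a\|_\infty>u)\le4n^de^{-mu^2/4}\,.
\]
This is less than $1$ for $u=2^{-i-1}$ and some $m\le C4^i\log n$. There are at most $(2n^d+1)^m$ possible averages. Hence, in the metric $\|\hat a-\hat b\|_\infty$, the set $S_\tau$ has a $2^{-i}$-net $\cN_i\subset S_\tau$ with
\[
\log\#\cN_i\le C4^i(\log n)^2\,.
\]
We take $\cN_0=\{0\}$.

{\bf STEP 2}: chaining. Choose $C_1=C_1(d)$ large. By \eqref{subg} and a union bound, with probability at least $1-n^{-2}$ we have $\max_z|Y_z|\le C_1\log n$ and
\begin{equation}\label{incr}
|(q[b]-q[b'])\cdot Y|\le C_12^i(\log n)\|q[b]-q[b']\|_2
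\end{equation}
for all $\tau$, all $i\ge1$, and all $b\in\cN_i$, $b'\in\cN_{i-1}$.

Given $a\in S_\tau$, choose $a^{(i)}\in\cN_i$ within distance $2^{-i}$ of $a$. By \eqref{lip} and \eqref{incr}, each increment $(q[a^{(i)}]-q[a^{(i-1)}])\cdot Y$ is at most $6C_1\tau\log n$ in absolute value. We add these for $1\le i\le i_*:=\lceil d\log_2n\rceil$. By \eqref{lip}, the remainder satisfies
\[
|(q[a]-q[a^{(i_*)}])\cdot Y|\le2\tau n^{-d}\|Y\|_2\le2C_1\tau\log n\,.
\]
This proves \eqref{chain}.
\end{proof}

For $j\ge1$, let $X_j$ be the part of \eqref{X} with $2^{j-1}\le|k|<2^j$. Fix a real even Schwartz function $\psi$ such that $\hat\psi$ is supported in $\{1/4<|\xi|<2\}$ and equals $1$ on $\{1/2\le|\xi|\le1\}$. Put $\psi_j=2^{jd}\psi(2^j\cdot)$. For a finite signed measure $\mu$ on $\R^d$, define the trigonometric polynomial
\begin{equation}\label{Pj}
P_j\mu(x)=\sum_{m\in\Z^d}(\psi_j*\mu)(x+m)=\sum_{k\in\Z^d}\hat\psi(2^{-j}k)\hat\mu(k)e^{2\pi ik\cdot x}\,.
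\end{equation}
Its $L^q$ norms are taken on the torus $\T^d=\R^d/\Z^d$. Comparing Fourier coefficients gives
\begin{equation}\label{torus}
\cB_{X_j}(\mu,\nu)=\int_{\T^d}\int_{\T^d}X_j(x-y)P_j\mu(x)P_j\nu(y)\rd x\rd y\,.
\end{equation}

\begin{lemma}\label{lem_X}
Almost surely, for all $j\ge1$ and all finite signed measures $\mu,\nu$,
\begin{equation}\label{X1}
|\cB_{X_j}(\mu,\nu)|\lesssim j^22^{-j(h+d/2)}\big(\|P_j\mu\|_1\|P_j\nu\|_2+\|P_j\mu\|_2\|P_j\nu\|_1\big)
\end{equation}
and
\begin{equation}\label{X2}
|\cB_{X_j}(\mu,\nu)|\lesssim j^22^{-jh}\|P_j\mu\|_1\|P_j\nu\|_1\,.
\end{equation}
The series $X=\sum_jX_j$ converges uniformly.
\end{lemma}

\begin{proof}
Let $n=2^{j+2}$ and $G=(\Z/n\Z)^d$. The frequencies of $X_j$ are distinct modulo $n$, so for $q\in\R^G$,
\[
\Var\Big(\sum_zq_zX_j(z/n)\Big)\le\sum_{2^{j-1}\le|k|<2^j}\sigma_k^2|\hat q(k)|^2\lesssim2^{-2jh}\|q\|_2^2\,.
\]
Thus $Y_z=c2^{jh}X_j(z/n)$ satisfies \eqref{subg} for a small constant $c$. By the Borel--Cantelli lemma, almost surely \eqref{chain} holds for all large $j$. Since $X_j$ is even, we can polarize, after normalizing $\|a\|_1=\|b\|_1=1$. This gives
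\begin{equation}\label{bil}
\Big|\sum_{x,y}a_xb_yX_j\Big(\frac{x-y}n\Big)\Big|\lesssim j^22^{-jh}\big(\|a\|_1\|b\|_2+\|a\|_2\|b\|_1\big)\,.
\end{equation}
By enlarging the constant, \eqref{bil} holds for the remaining finitely many $j$ as well.

Take $a_x=n^{-d}P_j\mu(x/n)$ and $b_y=n^{-d}P_j\nu(y/n)$. The Riemann sum on this grid is exact for trigonometric polynomials whose frequencies have length less than $n$. Hence the sum in \eqref{bil} equals \eqref{torus}, and $\|a\|_2=n^{-d/2}\|P_j\mu\|_2$. Also $P_j\mu=P_j\mu*2^{jd}\Phi(2^j\cdot)$ for a Schwartz function $\Phi$ with $\hat\Phi=1$ on $B(0;2)$, which gives $\|a\|_1\lesssim\|P_j\mu\|_1$. The same holds for $b$, and \eqref{X1} follows.

Applying \eqref{X1} to two Dirac masses gives $\|X_j\|_\infty\lesssim j^22^{-jh}$. This implies the uniform convergence, and \eqref{X2} follows from \eqref{torus}.
\end{proof}

\section{The first variation}\label{sec_first}

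In this section we fix a realization of $X$ for which Lemma \ref{lem_X} holds, and $s,W_0,\epsilon,U,\rho$ as in Theorem \ref{thm_main}. Choose $\chi$ in \eqref{symbol} equal to $1$ on a ball containing $\supp\rho$ and $\supp\rho-\supp\rho+B(0;4)$, and put $K=\chi W_0$. Then $\hat K$ is bounded and
\begin{equation}\label{Kupper}
|\hat K(\xi)|\lesssim\langle\xi\rangle^{s-d}\,.
\end{equation}
We first record the Fourier representation of the deterministic energy.

\begin{lemma}\label{lem_Fourier}
Let $0<r<1$ and let $\mu$ be a signed measure with $|\mu|\le C(\rho+\rho*\phi_r)$ for some $C$. Then $\|\mu\|_{(s)}<\infty$ and $\cB_{W_0}(\mu,\mu)=\int\hat K|\hat\mu|^2\rd\xi$.
\end{lemma}

\begin{proof}
The function $W_0$ is locally bounded from below and locally integrable, $\rho$ has finite energy, and $\rho*\phi_r$ is bounded. Hence $W_0(x-y)$ is integrable with respect to $|\mu|\times|\mu|$.

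Let $K_t=K*\phi_t*\phi_t$ for small $t$. On $\supp\mu-\supp\mu$ we have $K_t\to W_0$ pointwise as $t\to0$, and $|K_t|\lesssim1+|W_0|$ by \eqref{avg}. Therefore
\[
\int\hat K(\xi)|\hat\phi(t\xi)|^2|\hat\mu(\xi)|^2\rd\xi=\cB_{K_t}(\mu,\mu)\to\cB_{W_0}(\mu,\mu)\,.
\]
Since $\hat K>0$ outside a ball, Fatou's lemma and \eqref{symbol} give $\|\mu\|_{(s)}<\infty$. Dominated convergence then identifies the limit of the left side.
\end{proof}

For a positive measure $\mu$, denote
\begin{equation}
I_\mu(r)=(\mu\times\mu)\{(x,y):|x-y|\le r\}\,.
\end{equation}

\begin{proposition}\label{prop_first}
For $0<r\le1$ we have the following.
\begin{itemize}
\item[(a)] If $0<D\le\min\{d,s+2\}$, then $I_\rho(r)\lesssim r^D\lambda(r)^6$.
\item[(b)] If $s\ge d-2$ and $D>d$, then $\hat\rho\in L^2(\R^d)$.
\item[(c)] If $s<d-2$ and $D>s+2$, then $I_\rho(r)\lesssim r^{s+2}$.
\end{itemize}
\end{proposition}

\begin{proof}
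Let $r$ be small and $\nu=\rho-\rho*\phi_r$. For $0\le t\le1$, the probability measure $\rho-t\nu$ is within $d_\infty$-distance $r$ of $\rho$. Differentiating its energy at $t=0$ gives
\begin{equation}\label{EL}
\cB_{W_0}(\rho,\nu)+\epsilon\cB_X(\rho,\nu)\le\int(U*\phi_r-U)\rd\rho\lesssim r^2\,.
\end{equation}
Define
\[
w_r(\xi)=\langle\xi\rangle^{s-d}\min\{1,r\langle\xi\rangle\}^2,\qquad J(r)=\int w_r|\hat\rho|^2\rd\xi\,.
\]
By Lemma \ref{lem_Fourier}, $J(r)$ is finite. Since $1-\hat\phi(\xi)\asymp\min\{1,|\xi|\}^2$, the polarized form of that lemma and \eqref{symbol} give
\begin{equation}\label{det}
\cB_{W_0}(\rho,\nu)=\int\hat K(\xi)\big(1-\hat\phi(r\xi)\big)|\hat\rho(\xi)|^2\rd\xi\ge cJ(r)-Cr^2\,.
\end{equation}

We turn to the random term. Put $\theta_j=\min\{1,2^jr\}$. From $\hat\rho=\hat\rho*\hat\chi$ we get $|\hat\rho(k)|^2\lesssim\int|\hat\chi(k-\xi)||\hat\rho(\xi)|^2\rd\xi$. Also $w_r(k)\lesssim\langle k-\xi\rangle^{d+4}w_r(\xi)$, uniformly in $r$. Hence
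\begin{equation}\label{sample}
\sum_j\theta_j^22^{j(s-d)}\|P_j\rho\|_2^2\lesssim\sum_{k\in\Z^d}w_r(k)|\hat\rho(k)|^2\lesssim J(r)\,.
\end{equation}
We have $\|P_j\rho\|_1\lesssim1$. By Taylor's formula and Bernstein's inequality, $\|P_j\nu\|_q\lesssim\theta_j^2\|P_j\rho\|_q$ for $q=1,2$. Now \eqref{X1}, the Cauchy--Schwarz inequality and \eqref{sample} give
\[
|\cB_X(\rho,\nu)|\lesssim\sum_j\theta_j^2j^22^{-j(h+d/2)}\|P_j\rho\|_2
\lesssim J(r)^{1/2}\Big(\sum_j\theta_j^2j^42^{-j(s+2h)}\Big)^{1/2}\,.
\]
Combining this with \eqref{EL} and \eqref{det}, we obtain
\begin{equation}\label{J}
J(r)\lesssim r^2+\sum_{j\ge1}\min\{1,2^jr\}^2j^42^{-j(s+2h)}\,.
\end{equation}
In all three cases $s+2h>0$. Notice that $s+2h\le2$ is equivalent to $D\le s+2$.

If $D\le s+2$, then \eqref{J} gives $J(r)\lesssim r^{s+2h}\lambda(r)^5$. Taking $r=2^{-j}$,
\begin{equation}\label{shell}
\int_{2^{j-1}\le|\xi|<2^j}|\hat\rho|^2\rd\xi\lesssim j^52^{j(d-D)}\,.
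\end{equation}
If $D>s+2$, then $J(r)\lesssim r^2$. Dividing by $r^2$ and letting $r\to0$,
\begin{equation}\label{sob}
\int\langle\xi\rangle^{s+2-d}|\hat\rho|^2\rd\xi<\infty\,.
\end{equation}
Under the assumptions of (b), either estimate shows that $\hat\rho\in L^2$.

Finally, take a Schwartz function which majorizes the indicator of the closed unit ball and has Fourier transform supported in the unit ball. Integrating its dilate against $\rho\times\rho$ gives
\[
I_\rho(r)\lesssim r^d\int_{|\xi|\le1/r}|\hat\rho|^2\rd\xi\,.
\]
Thus (a) follows from \eqref{shell}, and (c) follows from \eqref{sob}.
\end{proof}

\section{The second variation}\label{sec_second}

\subsection{Negative directions on arbitrary sets}

To isolate the oscillations of $X$ at one scale, we use perturbations with many vanishing moments. Fix an integer $p>h+d$, and let $n_0-1$ be the dimension of the space of polynomials on $\R^d$ of degree less than $p$. Put
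\begin{equation}
\gamma=\tfrac12\min\{h,1\},\qquad\delta(\ell)=\lambda(\ell)^{-3/\gamma}\,.
\end{equation}

\begin{definition}
Let $L\ge2$ and $\ell\le1$ be dyadic numbers. An \emph{$(L,\ell)$-shape} is a signed measure $\sum_{k=1}^{n_0}c_k\nu_k$ on $[0,1]^d$ with the following properties:
\begin{itemize}
\item it annihilates all polynomials of degree less than $p$, and $\sum_k|c_k|=1$;
\item the $\nu_k$ are probability measures whose supports have diameters at most $\delta(\ell)$ and mutual distances at least $1/L$.
\end{itemize}
An \emph{$(L,\ell)$-multipole} attached to the $\ell$-cube $z+[0,\ell)^d$ is the image of an $(L,\ell)$-shape under $x\mapsto z+\ell x$.
\end{definition}

For a real symmetric matrix $M$, let $\tr M_-$ be the sum of the absolute values of its negative eigenvalues. We have
\begin{equation}\label{trminus}
\tr M_-=\max\{-\tr(\Gamma M):0\le\Gamma\le\mathrm{Id}\}\,.
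\end{equation}
In particular, $\tr M_-$ does not increase when $M$ is replaced by a principal submatrix.

\begin{proposition}\label{prop_neg}
There is $A_1$ such that almost surely the following holds for every $L$, every $R>0$ and all sufficiently small dyadic $\ell$. If $\mu_1,\dots,\mu_N$ are $(L,\ell)$-multipoles attached to distinct $\ell$-cubes in $B(0;R)$, and $N\ge\lambda(\ell)^{A_1}$, then the matrix $M=(\cB_X(\mu_i,\mu_{i'}))_{i,i'\le N}$ satisfies
\begin{equation}\label{neg}
\tr M_-\ge\lambda(\ell)^{-A_1}N^{3/2}\ell^h\,.
\end{equation}
\end{proposition}

\begin{proof}
There are countably many $L$, so we fix one. Write $\lambda=\lambda(\ell)$, $\delta=\delta(\ell)$ and $\theta_j=\min\{1,2^j\ell\}$. For signed measures on $[0,1]^d$ we use the norm
\[
\|\omega\|_*=\sup\Big\{\int f\rd\omega:\ |f|\le1,\ \operatorname{Lip}f\le1\Big\}\,.
\]

{\bf STEP 1}: reduction to one shape.

Record for each shape the coefficients $c_k$ and one point from each $\supp\nu_k$. If these data agree up to $\delta$ for two shapes, the shapes are within distance $C\delta$. Hence there is a deterministic $C\delta$-net $\cN_\ell$ of shapes with $\#\cN_\ell\lesssim\delta^{-n_0(d+1)}$, which is a fixed power of $\lambda$.

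By the pigeonhole principle, for some $A_0$ and all small $\ell$, at least $N\lambda^{-A_0}$ of the multipoles are attached to cubes inside one $1$-cube and have shapes within $C\delta$ of one $\omega\in\cN_\ell$. By \eqref{trminus}, it suffices to show that a family with these two properties satisfies
\begin{equation}\label{goal}
\tr M_-\gtrsim\lambda^{-2}N^{3/2}\ell^h\qquad\text{if }N\ge\lambda^9\,.
\end{equation}
Then \eqref{neg} follows with $A_1=2A_0+9$.

{\bf STEP 2}: the matrix of a single shape has large entries.

Let $\omega\in\cN_\ell$, and let $\omega_z$ be its image under $x\mapsto z+\ell x$. On the group $G=\ell\Z^d/\Z^d$ consider the Gaussian field
\[
Z(z)=\cB_X(\omega_z,\omega_0)=\sum_k\sigma_kg_k|\hat\omega(\ell k)|^2\cos(2\pi k\cdot z)\,.
\]
The vanishing moments give $|\hat\omega(\eta)|\lesssim\min\{1,|\eta|\}^p$. Therefore the sum of $\sigma_k^2|\hat\omega(\ell k)|^4$ over any residue class modulo $\ell^{-1}\Z^d$ is $O(\ell^{2h+d})$. Parseval's identity on $G$ now gives
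\begin{equation}\label{cov}
\Var\Big(\sum_zq_zZ(z)\Big)\lesssim\ell^{2h}\|q\|_2^2\,.
\end{equation}

We also need a lower bound on the variance. Testing $\omega$ with the function $(1/L-\dist(\cdot,\supp\nu_k))_+$, for the $k$ with largest $|c_k|$, shows that $\|\omega\|_*\ge1/(n_0L)$. The signed measures on $[0,1]^d$ with this property and total variation at most $1$ form a weakly compact set which does not contain $0$. Hence there are constants $c,C$, independent of $\ell$ and $\omega$, such that $\max_{|\eta|\le C}|\hat\omega(\eta)|\ge c$.

The functions $\hat\omega$ are uniformly Lipschitz and vanish at $0$. So for small $\ell$ there is a discrete cube $\mathcal K\subset\Z^d$, of side comparable to $1/\ell$, on which $|k|\asymp1/\ell$ and $|\hat\omega(\ell k)|\gtrsim1$. Summing geometric series gives $|\sum_{k\in\mathcal K}e^{4\pi ik\cdot z}|\le\frac12\#\mathcal K$, unless $\dist(2z,\Z^d)\lesssim\ell$. Consequently,
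\begin{equation}\label{var}
\Var Z(z)\gtrsim\ell^{2h+d}\sum_{k\in\mathcal K}\cos^2(2\pi k\cdot z)\gtrsim\ell^{2h}
\end{equation}
for all $z\in G$ with $O(1)$ exceptions.

By \eqref{cov}, $Z$ is the image of a standard Gaussian vector under a linear map of norm $O(\ell^h)$. Thus $\sum_zq_z|Z(z)|$ is a Lipschitz function of that vector, with constant $O(\ell^h\|q\|_2)$. By Gaussian concentration \cite[Theorem 5.6]{BLM}, the variables
\[
Y_z=c\ell^{-h}\big(|Z(z)|-\mathbb E|Z(z)|\big)
\]
satisfy \eqref{subg} for a small constant $c$.

We apply Lemma \ref{lem_chain} with $n=1/\ell$. Since $\sum_\ell\ell^2\#\cN_\ell<\infty$, almost surely \eqref{chain} holds for all small $\ell$ and all $\omega\in\cN_\ell$. Taking $a$ to be the indicator of $N\ge\lambda^9$ distinct points $z_1,\dots,z_N\in G$, and using \eqref{var}, we obtain
\begin{equation}\label{entries}
\sum_{i,i'}|Z(z_i-z_{i'})|\ge c\ell^h(N^2-CN)-C\lambda^2\ell^hN^{3/2}\gtrsim\ell^hN^2\,.
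\end{equation}

{\bf STEP 3}: the operator norm of $M$.

From now on the argument is deterministic. Consider a family as in STEP 1, attached to the cubes $Q_i=z_i+[0,\ell)^d$. Taylor's formula and the vanishing moments give
\[
\|\psi_j*\mu_i\|_{L^1(\R^d)}\lesssim\theta_j^p,\qquad
|\psi_j*\mu_i(x)|\lesssim\theta_j^p2^{jd}\big(1+2^j\dist(x,Q_i)\big)^{-d-1}\,.
\]
The integer translates of the $Q_i$ are distinct $\ell$-cubes. Summing over them in \eqref{Pj},
\begin{equation}\label{multi}
\|P_j\mu_i\|_1\lesssim\theta_j^p,\qquad\Big\|\sum_i|P_j\mu_i|\Big\|_\infty\lesssim2^{jd}\theta_j^{p-d}\,.
\end{equation}
Let $\mu=\sum_it_i\mu_i$ with $\sum_it_i^2=1$. By the Cauchy--Schwarz inequality, $\|P_j\mu\|_1\lesssim\theta_j^p\sqrt N$ and
\[
\|P_j\mu\|_2^2\le\Big\|\sum_i|P_j\mu_i|\Big\|_\infty\sum_it_i^2\|P_j\mu_i\|_1\lesssim2^{jd}\theta_j^{2p-d}\,.
\]
We insert these bounds into \eqref{X1}. Since $2p-d/2>h$, we get
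\begin{equation}\label{op}
\|M\|_{\rm op}\lesssim\sqrt N\sum_jj^22^{-jh}\theta_j^{2p-d/2}\lesssim\lambda^2\ell^h\sqrt N\,.
\end{equation}
The case of a single multipole gives $|M_{ii}|\lesssim\lambda^2\ell^h$.

{\bf STEP 4}: conclusion.

If $|f|\le1$, then $\psi_j*f$ is bounded by a constant and has Lipschitz constant $O(2^j)$. By duality,
\[
\|P_j(\mu_i-\omega_{z_i})\|_1\lesssim\min\big\{1,\delta\max\{1,2^j\ell\}\big\}\le\delta^\gamma\max\{1,2^j\ell\}^\gamma\,.
\]
The first bound in \eqref{multi} also holds for $\omega_{z_i}$. Since $\gamma<h<p$, \eqref{X2} yields
\[
|M_{ii'}-Z(z_i-z_{i'})|\lesssim\delta^\gamma\sum_jj^22^{-jh}\theta_j^p\max\{1,2^j\ell\}^\gamma\lesssim\delta^\gamma\lambda^2\ell^h=\lambda^{-1}\ell^h\,.
\]
Together with \eqref{entries}, this gives $\sum_{i,i'}|M_{ii'}|\gtrsim\ell^hN^2$ for small $\ell$, and hence $\tr M^2\gtrsim\ell^{2h}N^2$. By \eqref{op},
\[
2\tr M_-=\tr|M|-\tr M\ge\frac{\tr M^2}{\|M\|_{\rm op}}-\tr M
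\ge c\lambda^{-2}\ell^hN^{3/2}-C\lambda^2\ell^hN\,.
\]
For $N\ge\lambda^9$ and small $\ell$ the first term dominates. This proves \eqref{goal}.
\end{proof}

\subsection{Counting the occupied cubes}

We now fix a realization of $X$ for which both Lemma \ref{lem_X} and Proposition \ref{prop_neg} hold. This event does not involve $s,W_0,\epsilon,U$ or $\rho$. Let $\rho$ be a local minimizer as in Theorem \ref{thm_main}.

\begin{lemma}\label{lem_count}
There is $A_2$ with the following property. Let $r\le1$ be dyadic and let $\cQ$ be a family of $r$-cubes. Suppose that each $Q\in\cQ$ carries a probability measure $\nu_Q$ which has a bounded density with respect to $\rho$ and whose support has diameter at most $\delta(r)r$.
\begin{itemize}
\item[(a)] If $s<0$, then $\#\cQ\lesssim\lambda(r)^{A_2}r^{-\kappa}$ for each fixed $\kappa>0$ with $\kappa\ge D$.
\item[(b)] If $s\ge0$ and $\|\nu_Q\|_{(s)}^2\le H$ for all $Q\in\cQ$, where $H\ge1$, then $\#\cQ\lesssim\lambda(r)^{A_2}H^2r^{-2h}$.
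\end{itemize}
The implied constants do not depend on $\cQ$, the $\nu_Q$ or $H$.
\end{lemma}

\begin{proof}
In case (a) put $H=1$, and in case (b) put $\kappa=2h$. We must show that $r^\kappa\#\cQ\lesssim\lambda(r)^{A_2}H^2$.

{\bf STEP 1}: choice of a scale at which the family branches.

For dyadic $t\in[r,1]$, call a $t$-cube \emph{occupied} if it contains a member of $\cQ$, and let $N(t)$ be the number of occupied $t$-cubes. Choose $t$ to maximize $t^\kappa N(t)$. It is enough to bound this maximum. All occupied cubes meet the compact set $\supp\rho$, so the maximum is $O(1)$ if $t$ exceeds any fixed positive number. We may therefore assume that $t$ is as small as needed below.

Fix a dyadic $L$ with $L^\kappa\ge2^{d+1}n_0$, and put $\ell=Lt$. By maximality, $N(\ell)\le L^{-\kappa}N(t)$. Hence the $\ell$-cubes which contain fewer than $2^dn_0$ occupied $t$-cubes account for at most half of all occupied $t$-cubes. Let $Q_1,\dots,Q_N$ be the other occupied $\ell$-cubes. Then
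\begin{equation}\label{rich}
N\ge N(t)/(2L^d)\,.
\end{equation}

{\bf STEP 2}: construction of multipoles.

In each $Q_i$ we can find $n_0$ occupied $t$-cubes whose corners are congruent modulo $2t\Z^d$. Their mutual distances are at least $t=\ell/L$. Choose one member of $\cQ$ in each. By the definition of $n_0$, some linear combination $\mu_i$ of the corresponding $n_0$ measures $\nu_Q$ annihilates the polynomials of degree less than $p$ and has coefficients with absolute sum $1$.

Since $\delta(r)r\le\delta(\ell)\ell$, the measure $\mu_i$ is an $(L,\ell)$-multipole attached to $Q_i$. In case (b), the triangle inequality gives $\|\mu_i\|_{(s)}^2\le H$. In case (a), since $-2<s<0$,
\[
\|\mu_i\|_{(s)}^2\lesssim\int\langle\xi\rangle^{s-d}\min\{1,\ell|\xi|\}^2\rd\xi\lesssim\ell^{-s}\,.
\]
Thus in both cases
\begin{equation}\label{self}
\|\mu_i\|_{(s)}^2\lesssim H\ell^{h-\kappa/2}\,.
\end{equation}

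{\bf STEP 3}: stability.

Let $\mu$ be any real linear combination of the $\mu_i$. For small $\tau>0$, the measures $\rho\pm\tau\mu$ are nonnegative and give each $\ell$-cube the same mass as $\rho$. They are therefore within $d_\infty$-distance $\sqrt d\,\ell$ of $\rho$. Adding the two inequalities $E_{W,U}[\rho\pm\tau\mu]\ge E_{W,U}[\rho]$ gives $\cB_W(\mu,\mu)\ge0$. By Lemma \ref{lem_Fourier} and \eqref{Kupper},
\[
-\epsilon\cB_X(\mu,\mu)\le\cB_{W_0}(\mu,\mu)\le C\|\mu\|_{(s)}^2\,.
\]
In other words, $-\epsilon M\le CM'$, where $M$ is the matrix in Proposition \ref{prop_neg} and $M'\ge0$ is the Gram matrix of the $\mu_i$ for the norm $\|\cdot\|_{(s)}$. By \eqref{trminus} and \eqref{self},
\[
\tr M_-\lesssim\tr M'\lesssim NH\ell^{h-\kappa/2}\,.
\]
Proposition \ref{prop_neg} now shows that either $N<\lambda(\ell)^{A_1}$, or
\[
\sqrt N\lesssim\lambda(\ell)^{A_1}H\ell^{-\kappa/2}\,.
\]
In either case $\ell^\kappa N\lesssim\lambda(r)^{2A_1}H^2$. By \eqref{rich}, the lemma holds with $A_2=2A_1$.
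\end{proof}

When $s\ge0$, the self-energy of a piece of $\rho$ depends on its structure at finer scales. We control it by the kind of bound obtained from the first variation.

\begin{lemma}\label{lem_light}
Let $s\ge0$. There is $A_3$ with the following property. Let $\rho'$ be the restriction of $\rho$ to a Borel set, and suppose $I_{\rho'}(t)\lesssim t^D\lambda(t)^6$ for $0<t\le1$. Then, for all small dyadic $r$, the $r$-cubes with
\begin{equation}\label{light}
\rho'(Q)\le r^D\lambda(r)^{-A_3}
\end{equation}
have total $\rho'$-mass at most $\lambda(r)^{-2}$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(r)$ and suppose the conclusion fails. The cubes with $\rho'(Q)\le r^{d+1}$ have total mass $O(r)$. The other cubes satisfying \eqref{light} fall into $O(\lambda)$ classes of comparable mass. So, for small $r$, there are a number $m$ and a family $\cQ$ of $r$-cubes such that
\begin{equation}\label{class}
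r^{d+1}\le m\le r^D\lambda^{-A_3},\qquad m<\rho'(Q)\le2m\ \text{ for }Q\in\cQ,\qquad\#\cQ\ge\lambda^{-4}m^{-1}\,.
\end{equation}

For a positive measure $\mu$ we have $\|\mu\|_{(s)}^2=\cB_F(\mu,\mu)$, where $F$ is the Bessel kernel with $\hat F=\langle\xi\rangle^{s-d}$. It is positive, and it is bounded by a multiple of $|x|^{-s}$ if $s>0$, or of $\log(2+1/|x|)$ if $s=0$. Since $\sum_{Q\in\cQ}\rho'(Q)^2\le2m$, a dyadic decomposition gives
\[
\sum_{Q\in\cQ}\big\|\rho'|_Q\big\|_{(s)}^2\lesssim m+\sum_{t\le1\text{ dyadic}}t^{-s}\min\{m,t^D\lambda(t)^6\}\lesssim\lambda^6m^{1-s/D}\,.
\]
For the last step we split the sum at $t=m^{1/D}$, and used $D>s$ and $\log(1/m)\lesssim\lambda$. By \eqref{class}, at least half of the cubes in $\cQ$ satisfy
\[
\big\|\rho'|_Q\big\|_{(s)}^2\lesssim\lambda^{10}m^{2-s/D}\,.
\]

Each of these cubes contains a Borel set of diameter at most $\delta(r)r$ and $\rho'$-mass at least $c\,\delta(r)^dm$. Let $\nu_Q$ be the normalized restriction of $\rho'$ to that set. Since $F$ is positive,
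\[
\|\nu_Q\|_{(s)}^2\lesssim\delta(r)^{-2d}\lambda^{10}m^{-s/D}\,.
\]
Lemma \ref{lem_count}(b) and \eqref{class} now give
\[
m^{-1}\lesssim\lambda^{A_4}m^{-2s/D}r^{-2h}\,,
\]
where $A_4$ does not depend on $A_3$. Because $1-2s/D=2h/D$, this means
\[
m\gtrsim r^D\lambda^{-A_4D/(2h)}\,.
\]
If $A_3>A_4D/(2h)$, this contradicts \eqref{class} for small $r$.
\end{proof}

\section{Proof of the main results}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We keep the realization of $X$ fixed as in Section \ref{sec_second}. Part (iii) is Proposition \ref{prop_first}(b).

{\bf STEP 1}: upper bounds for the mass of balls.

Under the assumptions of (i), Proposition \ref{prop_first}(a) and Markov's inequality give
\[
\rho\big(\{x:\rho(B(x;r))>r^D\lambda(r)^8\}\big)\lesssim\lambda(r)^{-2}\,.
\]
This is summable over dyadic $r$. The Borel--Cantelli lemma and monotonicity in $r$ give the upper bound in \eqref{main} for any $A>8$. In the same way, Proposition \ref{prop_first}(c) gives the first inequality in \eqref{main2}.

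{\bf STEP 2}: the case $s<0$.

Let $\cQ$ consist of all $r$-cubes of positive mass. Their closures cover $\supp\rho$. Each of them contains a set of positive mass and arbitrarily small diameter, so Lemma \ref{lem_count}(a) applies. If $D\le0$, which forces $s<0$, we may take any $\kappa>0$. This proves (ii).

If $D>0$, we get $\#\cQ\lesssim\lambda(r)^{A_2}r^{-D}$. Hence the upper box dimension of $\supp\rho$ is at most $D$. Moreover, the cubes with $\rho(Q)\le r^D\lambda(r)^{-A_2-2}$ have total mass $O(\lambda(r)^{-2})$. By the Borel--Cantelli lemma, $\rho$-a.e.\ point lies in only finitely many such cubes. This proves the lower bound in \eqref{main} and the second inequality in \eqref{main2}. In case (i), STEP 1 and the mass distribution principle show that $\supp\rho$ has Hausdorff dimension at least $D$. So its Hausdorff and box dimensions both equal $D$.

{\bf STEP 3}: the case $s\ge0$.

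In case (i), Proposition \ref{prop_first}(a) allows us to take $\rho'=\rho$ in Lemma \ref{lem_light}. The Borel--Cantelli lemma then gives the lower bound in \eqref{main} for any $A>A_3$.

Finally, suppose the second inequality in \eqref{main2} fails on a set of positive mass. Then there are $D'>D$, $r_0>0$ and a Borel set $S$ with $\rho(S)>0$ such that $\rho(B(x;r))\le r^{D'}$ for $x\in S$ and $r<r_0$. The measure $\rho'=\rho|_S$ satisfies $I_{\rho'}(t)\lesssim t^{D'}$, and $\rho'(Q)\lesssim r^{D'}$ for every $r$-cube $Q$. For small $r$, all $r$-cubes therefore satisfy \eqref{light}. Lemma \ref{lem_light} gives $\rho(S)\le\lambda(r)^{-2}\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_fbm}]
We show that on any ball, the field can be coupled with a periodic one so that their difference is smooth.

Let $\eta\in C_c^\infty(\R^d)$ be even, with $0\le\eta\le1$ and $\eta=1$ near the origin. By the spectral representation, $B_h$ can be realized as the sum of a smooth random function and a stationary centered Gaussian field $Y$ with spectral density
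\[
f(\xi)=c\big(1-\eta(\xi)\big)|\xi|^{-d-2h}\,.
\]
The covariance $\Gamma=\hat f$ of $Y$ is continuous, smooth away from the origin, and rapidly decreasing at infinity together with its derivatives.

Fix $R>3$ and $T>4R$. By Poisson summation, $\Gamma_T=\sum_{m\in\Z^d}\Gamma(\cdot+Tm)$ is the covariance of
\[
Y_T(x)=\sum_kT^{-d/2}f(k/T)^{1/2}\big(g_k\cos(2\pi k\cdot x/T)+g_k'\sin(2\pi k\cdot x/T)\big)\,,
\]
where all $g_k,g_k'$ are independent standard Gaussian variables. The field $X_T(x)=Y_T(x)+Y_T(-x)$ is a dilate of a series \eqref{X}. By rescaling, Theorem \ref{thm_main} holds for $X_T$.

The function $\Gamma_T-\Gamma$ is smooth on $B(0;4R)$. Multiply it by an even cutoff which is supported there and equals $1$ on $B(0;2R)$. The Fourier transform of the product is real, even and rapidly decreasing. Its positive and negative parts are the spectral densities of smooth stationary Gaussian fields $S^+$ and $S^-$, which we take independent of $Y$ and $Y_T$. Then $Y+S^+$ and $Y_T+S^-$ have the same covariance, and hence the same law, on $B(0;R)$. On an enlarged probability space we may couple them so that they coincide there.

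Under this coupling, $X-X_T$ is smooth and even on $B(0;R)$. Thus on $B(0;R-1)$ we can write $W_0+\epsilon X=\tilde W_0+\epsilon X_T$, where $\tilde W_0$ satisfies {\bf (W$_s$)}. A measure whose support has diameter less than $R-3$ is a local minimizer for one of these potentials if and only if it is a local minimizer for the other. Theorem \ref{thm_main} holds simultaneously for all $W_0$, so it applies to the random potential $\tilde W_0$. Letting $R\to\infty$ through the integers finishes the proof.
\end{proof}

\end{document}
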